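\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\mH}{\mathcal H}
\newcommand{\mI}{\mathcal I}
\newcommand{\mA}{\mathcal A}
\newcommand{\bx}{\partial\Omega}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{\Large\bf Solvability of the Dirichlet problem for\\ $p$-harmonic mappings between metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For $1<p<\infty$, we characterize the finite metric measure spaces on which the Dirichlet problem for the upper gradient $p$-energy is solvable for all boundary data and all targets that are $1$-complemented in an ultra-completion. The characterizing condition is qualitative, and it requires neither doubling nor a Poincar\'e inequality. This extends the existence theorem of Guo, Huang, Wang and Xu. We also answer their question on H\"older regularity in the negative, with a normed plane as the target.
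\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Omega\subset\R^n$ be a bounded domain and $1<p<\infty$. In variational form, the Dirichlet problem for the $p$-Laplace system consists in minimizing $\int_\Omega|\nabla u|^p\,dx$ among maps with given boundary values. When $\Omega$ is a metric measure space and $u$ takes values in a metric space $Y$, one minimizes instead
\[
E^p(u)=\int_\Omega g_u^p\,d\mu ,
\]
where $g_u$ is the minimal $p$-weak upper gradient. In both settings the direct method needs three facts about a minimizing sequence:
\begin{itemize}
\item it does not escape to infinity;
\item it has some kind of limit, whose energy is minimal;
\item this limit keeps the boundary values.
\end{itemize}

For real-valued functions the limit comes from convexity; see Shanmugalingam \cite{S} and Bj\"orn and Bj\"orn \cite{BB2}. Convexity also gives existence, for various energies, when $Y$ is nonpositively curved \cite{KS,O,GT}. For general targets one needs compactness. Guo and Wenger \cite{GW} treated Lipschitz domains in $\R^n$ by taking the limit in an ultra-completion $Y_\omega$ of $Y$. They call $Y$ \emph{$1$-complemented in some ultra-completion} if there is a $1$-Lipschitz retraction $Y_\omega\to Y$ for some non-principal ultrafilter $\omega$. We say \emph{$1$-complemented} for short. Proper spaces, dual Banach spaces, Hadamard spaces and injective spaces have this property \cite[Proposition 2.1]{GW}.

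This method was carried over to singular domains by Guo \cite{G} and by Guo, Huang, Wang and Xu \cite{GHWX}. More recently, Ikonen and Wenger \cite{IW} constructed ultralimits of Sobolev maps on Lipschitz domains without passing to subsequences, and Cakovi\'c and Soultanis \cite{CS} did so for Haj\l asz--Sobolev maps on varying domains. The compactness in \cite{GW,GHWX,IW,CS} comes from Haj\l asz gradients that are bounded in $L^p$.

We recall the result of \cite{GHWX}. Let $\Omega$ be a bounded domain in a complete metric measure space, and let $\mH$ be a measure on $\bx$. A map $u\colon\Omega\to Y$ has \emph{trace} $Tu(z)\in Y$ at $z\in\bx$ if
\[
\lim_{r\to0}\fint_{B(z,r)\cap\Omega}d(u,Tu(z))\,d\mu=0 .
\]
Statements about traces are understood $\mH$-almost everywhere. The domain is \emph{$(q,\theta)$-admissible}, where $q>1$ and $0<\theta<q$, if:
\begin{itemize}
\item $\mu$ is doubling on $\Omega$, and $\Omega$ supports a $q$-Poincar\'e inequality;
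\item $\mH$ is upper codimension-$\theta$ regular, that is,
\begin{equation}\label{codim}
\mH(B(z,r)\cap\bx)\le Cr^{-\theta}\mu(B(z,r)\cap\Omega),\qquad z\in\bx,\ 0<r\le\diam\Omega;
\end{equation}
\item for all $p\ge q$ there is a global Poincar\'e inequality
\begin{equation}\label{global}
\|f\|_{L^p(\Omega)}\le C\|g_f\|_{L^p(\Omega)}\qquad\text{for }f\in N^{1,p}(\Omega)\text{ with }Tf=0 .
\end{equation}
\end{itemize}
Theorem 1.4 of \cite{GHWX} states that if $\Omega$ is $(q,\theta)$-admissible, $p>q$ and $Y$ is $1$-complemented, then each $\phi\in N^{1,p}(\Omega,Y)$ has the same trace as some energy minimizer.

Our aim is to find the exact condition on the domain. Throughout, $1<p<\infty$, and $(\Omega,d,\mu)$ is a separable metric space with a finite Borel regular measure that is positive on balls. We write $D^{1,p}(\Omega,Y)$ for the measurable, essentially separably valued maps with an upper gradient in $L^p(\Omega)$. The next definition treats the usual kinds of boundary values together.

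\begin{defn}\label{def:bc}
A \emph{boundary condition} is a closed linear subspace $\mI\subset N^{1,p}(\Omega)$ such that $f\in\mI$ whenever $f\in N^{1,p}(\Omega)$ and $|f|\le|h|$ a.e.\ for some $h\in\mI$. For $\phi\in D^{1,p}(\Omega,Y)$ we put
\[
\mA(\phi,\mI)=\bigl\{u\in D^{1,p}(\Omega,Y):\ \min\{1,d(u,\phi)\}\in\mI\bigr\}.
\]
\end{defn}

For any $F\subset\Omega$, the space $\mI_F$ of functions vanishing quasieverywhere on $F$ is a boundary condition. So is the space of functions with zero trace, as soon as traces exist (Lemma \ref{lem:trace}).

Let $Q=[0,1]^{\N}$, equipped with the supremum metric. This space is not separable.

\begin{defn}\label{def:tame}
The space $\Omega$ is \emph{$p$-tame} if the following holds. Whenever $f\colon\Omega\to Q$ has measurable coordinates and an upper gradient in $L^p(\Omega)$, there is a separable set $S\subset Q$ that contains $f(\gamma)$ for $p$-almost every curve $\gamma$.
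\end{defn}

Our main result is the following characterization.

\begin{thm}\label{thm:main}
The following are equivalent.
\begin{enumerate}
\item[(i)] $\Omega$ is $p$-tame.
\item[(ii)] For every boundary condition $\mI$, every $1$-complemented metric space $Y$ and every $\phi\in D^{1,p}(\Omega,Y)$, there is $u\in\mA(\phi,\mI)$ with
\[
E^p(u)=\inf\{E^p(v):v\in\mA(\phi,\mI)\}.
\]
\item[(iii)] The conclusion of {\rm(ii)} holds whenever $Y$ is bounded and $1$-complemented and $\mI=\mI_F$ for a closed set $F\subset\Omega$.
\end{enumerate}
\end{thm}

No coercivity is assumed in (ii). By Proposition \ref{prop:tame}, the $p$-tame spaces include all open subsets of finite measure in doubling spaces with a $p$-Poincar\'e inequality, whatever their boundary. They also include countable unions of such spaces, Euclidean domains with any integrable weight $w>0$ such that $w^{-1/(p-1)}$ is locally integrable, and Hilbert cubes.

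For boundary values given by traces we obtain the next result.

\begin{thm}\label{thm:trace}
Let $\Omega$ be a bounded domain and let $\mH$ be a measure on $\bx$ such that every real-valued $f\in N^{1,p}(\Omega)$ has a trace. Assume one of the following:
\begin{enumerate}
\item[(a)] $\mu$ is doubling on $\Omega$ and $\Omega$ supports a $p$-Poincar\'e inequality;
\item[(b)] $\Omega$ is $p$-tame and \eqref{global} holds.
\end{enumerate}
Let $Y$ be $1$-complemented. Then every $\phi\in N^{1,p}(\Omega,Y)$ has a trace, and $E^p$ attains its infimum on $\{u\in N^{1,p}(\Omega,Y):Tu=T\phi\}$. In case {\rm(a)}, the assumption on $\mH$ holds if \eqref{codim} holds for some $\theta<p$.
\end{thm}

Thus in \cite[Theorem 1.4]{GHWX} one may delete the global Poincar\'e inequality, allow $p=q$, and replace \eqref{codim} by the mere existence of traces. The endpoint $p=q$ is a genuine extension, since on incomplete spaces a $p$-Poincar\'e inequality need not improve to a smaller exponent \cite{K}. The range of $p$ cannot be extended to $p=1$: the integral $\int_0^1(1+x)|u'|\,dx$ has no minimizer with $u(0)=0$ and $u(1)=1$.

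Our last theorem marks two limits of the theory.

\begin{thm}\label{thm:examples}
Let $1<p<\infty$.
\begin{enumerate}
\item[(a)] There is a bounded domain $\Omega$ on which $\mu$ is doubling, traces exist, and \eqref{global} and \eqref{codim} hold with $\theta=1$, together with a Lipschitz map $\phi$ from $\Omega$ to the circle, such that no map with trace $T\phi$ minimizes $E^p$.
\item[(b)] There is a domain $\Omega$, which is $(q,1)$-admissible for all $q>1$, and a map $\phi\in N^{1,p}(\Omega,(\R^2,\|\cdot\|_\infty))$ with Lipschitz trace, such that no minimizer with trace $T\phi$ has a continuous representative.
\end{enumerate}
\end{thm}

It is asked in \cite{GHWX} whether minimizers on admissible domains are locally H\"older continuous. Singular minimizers into spheres are classical \cite{BCL}. Part (b) shows that the answer is negative even when the problem is convex and the target is a plane.

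We comment briefly on the proofs. As in \cite{GW}, we take a limit in $Y_\omega$ and retract it to $Y$. The new point is the source of compactness. By Mazur's lemma, suitable averages of the pseudometrics $\min\{1,d(u_k(x),u_k(x'))\}$ are controlled by one upper gradient. Tameness makes these averages uniformly small on the cells of a partition. Since the pseudometrics are nonnegative, infinitely many of them are small in the mean on the same cells. Related compactness criteria for metrics on a measure space appear in \cite{VZP}, and the regularity forced by an integrable upper gradient is studied in \cite{JJRRS}. For the converse, we build a target out of countably many sheets. Each sheet is cheaper than the previous one, and the limit sheet is too large for an essentially separably valued map to use.

We do not characterize the targets for which the problem is solvable. The following question also remains open here.

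\medskip
\noindent\textbf{Open question.} \emph{On an admissible domain, are minimizers with values in a Hadamard space locally H\"older continuous?}
\medskip

Section \ref{sec:prelim} contains notation and two closure lemmas, and Section \ref{sec:trace} deals with traces. The existence statements are proved in Section \ref{sec:exist}, and the necessity of tameness in Section \ref{sec:nec}. Section \ref{sec:ex} contains the two examples.

\section{Preliminaries}\label{sec:prelim}

\subsection{Sobolev maps via upper gradients}

Curves are nonconstant, compact, rectifiable and parametrized by arc length. ``Almost every curve'' refers to the $p$-modulus $\Mod_p$. A Borel function $g\ge0$ is an \emph{upper gradient} of $u\colon\Omega\to Y$ if
\[
d(u(\gamma(0)),u(\gamma(\ell)))\le\int_\gamma g\,ds
\]
for every curve $\gamma\colon[0,\ell]\to\Omega$. It is a \emph{weak upper gradient} if this holds for almost every curve. Maps are defined at every point. The space $N^{1,p}(\Omega,Y)$ consists of the $u\in D^{1,p}(\Omega,Y)$ with $d(u,y_0)\in L^p(\Omega)$ for some $y_0\in Y$. We use the following standard facts \cite[Chapters 5--7]{HKST}, \cite[Chapters 1--2]{BB}.
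\begin{enumerate}
\item[(P1)] A curve family has modulus zero if and only if some Borel $\rho\ge0$ in $L^p$ has infinite integral over each of its curves. Almost every curve has zero length in a given null set. A map with a weak upper gradient in $L^p$ has an upper gradient in $L^p$.
\item[(P2)] Each $u\in D^{1,p}(\Omega,Y)$ is absolutely continuous along almost every curve. Up to null sets, $g_u$ is the least Borel function that bounds the metric speed of $u\circ\gamma$ at almost all times, for almost every $\gamma$.
\item[(P3)] $N^{1,p}(\Omega)$ is a Banach space closed under $\max$ and $\min$, and $g_f=g_h$ a.e.\ on $\{f=h\}$. Inequalities between its elements that hold a.e.\ hold quasieverywhere. A norm convergent sequence has a subsequence converging quasieverywhere.
\end{enumerate}
A measurable set is \emph{exceptional} if almost every curve avoids it. Sets of capacity zero are exceptional, but an exceptional set may have positive measure. If $u\in\mA(\phi,\mI)$ and we replace $u$ by $\phi$ on an exceptional set, the new map lies in $\mA(\phi,\mI)$ and has the same energy.

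We say that $\Omega$ supports a \emph{$q$-Poincar\'e inequality} if
\[
\fint_B|f-f_B|\,d\mu\le Cr\Bigl(\fint_{\lambda B}g^q\,d\mu\Bigr)^{1/q}
\]
for all balls $B$ of $\Omega$ of radius $r$, all integrable $f$ and all upper gradients $g$ of $f$. If $\Omega$ is bounded, $\mu$ is doubling and $q=p$, then \cite[Theorem 5.1]{HK} gives
\begin{equation}\label{pp}
\|f-f_\Omega\|_{L^p}\le C\|g_f\|_{L^p},\qquad f\in N^{1,p}(\Omega).
\end{equation}

\subsection{Ultra-completions}

Let $\omega$ be a non-principal ultrafilter on $\N$. The space $Y_\omega$ is the metric quotient of the set of bounded sequences $z=(z_k)$ in $Y$ under the pseudometric $\lim_\omega d(z_k,z_k')$. We write $[z]$ for the class of $z$, and identify $Y$ with the classes of constant sequences. The space $Y_\omega$ is complete, so every $1$-complemented space is complete. If $Y$ is compact, then $Y_\omega=Y$.

\subsection{Two closure lemmas}

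Let $(g_k)$ be a bounded sequence of finite nonnegative Borel functions in $L^p(\Omega)$. A subsequence converges weakly to some $g\ge0$. By Mazur's lemma there are finite convex combinations of this subsequence with
\begin{equation}\label{mazur}
\tilde g_n=\sum_{j\ge n}\alpha_{nj}g_j,\qquad G:=g+\sum_n|\tilde g_n-g|\in L^p(\Omega).
\end{equation}
In particular $\tilde g_n\le G$ for all $n$. The first lemma is a version of the usual lower semicontinuity of the energy.

\begin{lem}\label{lem:lsc}
Let $u_k\in D^{1,p}(\Omega,Y)$ have bounded energies. Let $Z$ be complete and let $v\colon\Omega\to Z$ be measurable and essentially separably valued. Suppose that
\[
d(v(x),v(x'))\le\liminf_k d(u_k(x),u_k(x'))\qquad\text{for all }x,x'\notin N\cup\Omega_0,
\]
where $N$ is null and $\Omega_0$ is exceptional. Then, after a change on $N\setminus\Omega_0$, we have $v\in D^{1,p}(\Omega,Z)$ and $E^p(v)\le\liminf_kE^p(u_k)$.
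\end{lem}

\begin{proof}
Pass to a subsequence realizing the lower limit of the energies, and apply \eqref{mazur} to $g_k=g_{u_k}$. By (P1) there is $\rho\ge G$ in $L^p$ with the following property: every curve with $\int_\gamma\rho<\infty$ avoids $\Omega_0$, has zero length in $N$, and satisfies the upper gradient inequality for all pairs $(u_k,g_k)$. Call such curves good. Almost every curve is good, and so are subcurves and concatenations of good curves.

If $\gamma$ is good, $s<t$ and $\gamma(s),\gamma(t)\notin N$, then
\[
d(v(\gamma(s)),v(\gamma(t)))\le\liminf_n\sum_j\alpha_{nj}\,d(u_j(\gamma(s)),u_j(\gamma(t)))\le\lim_n\int_{\gamma|_{[s,t]}}\tilde g_n=\int_{\gamma|_{[s,t]}}g .
\]
So $v\circ\gamma$ extends continuously from the dense set of such times, with the same bound. If two good curves pass through a point, their extensions agree there, as one sees by concatenating subcurves. Redefine $v$ by this common value at the points of $N$ that lie on good curves. Then $g$ is a weak upper gradient of $v$, and $\|g\|_{L^p}\le\liminf_k\|g_k\|_{L^p}$.
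\end{proof}

The space $N^{1,p}(\Omega)$ need not be reflexive, so the next lemma uses the order structure.

\begin{lem}\label{lem:ideal}
Let $\mI$ be a boundary condition. Suppose that $f_k\in\mI$, $0\le f_k\le1$, $\sup_kE^p(f_k)<\infty$ and $f_k\to f$ a.e. Then $f$ has a representative in $\mI$, and $E^p(f)\le\liminf_kE^p(f_k)$.
\end{lem}

\begin{proof}
Lemma \ref{lem:lsc} gives a representative in $N^{1,p}(\Omega)$ and the energy bound. Apply \eqref{mazur} to $g_k=g_{f_k}$ and put $h_n=\sum_j\alpha_{nj}f_j\in\mI$. Then $h_n\to f$ a.e.\ and $g_{h_n}\le G$.

Fix $\varepsilon>0$, and let $f_\varepsilon=(f-\varepsilon)_+$ and $e_n=(f_\varepsilon-h_n)_+$. The set $\{e_n>0\}$ lies in $\{f-h_n>\varepsilon\}$, so its measure tends to zero. By (P3), $g_{e_n}\le(g_f+G)\chi_{\{e_n>0\}}$. Hence $e_n\to0$ in $N^{1,p}(\Omega)$. Since $f_\varepsilon-e_n=\min\{f_\varepsilon,h_n\}\in\mI$, we get $f_\varepsilon\in\mI$.

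Finally, $g_{f-f_\varepsilon}\le g_f\chi_{\{0<f\le\varepsilon\}}$. Thus $f_\varepsilon\to f$ in $N^{1,p}(\Omega)$ as $\varepsilon\to0$, and $f\in\mI$.
\end{proof}

\section{Traces of metric valued Sobolev maps}\label{sec:trace}

In this section $\Omega$ is a bounded domain and $\mH$ is a measure on $\bx$. The first lemma uses no geometric assumption.

\begin{lem}\label{lem:trace}
Suppose that every $f\in N^{1,p}(\Omega)$ has a trace. Then $\ker T=\{f\in N^{1,p}(\Omega):Tf=0\}$ is a boundary condition. Moreover, if $Y$ is complete, every $u\in N^{1,p}(\Omega,Y)$ has a trace.
\end{lem}

\begin{proof}
Put $f^*(z)=\limsup_{r\to0}\fint_{B(z,r)\cap\Omega}|f|\,d\mu$. We first claim that
\begin{equation}\label{star}
\text{if }f_k\to0\text{ in }N^{1,p}(\Omega),\text{ then }f_k^*\to0\quad\mH\text{-a.e.\ along a subsequence.}
\end{equation}
Indeed, along a subsequence $H=\sum_kk|f_k|$ converges in $N^{1,p}(\Omega)$. Then $f_k^*\le TH/k$ wherever $TH$ exists.

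If $f_k\in\ker T$ and $f_k\to f$, then $f^*\le(f-f_k)^*$ $\mH$-a.e. So $\ker T$ is closed by \eqref{star}. The other requirements of Definition \ref{def:bc} are clear.

Now let $u\in N^{1,p}(\Omega,Y)$. Choose points $y_j\in Y$ whose closure contains almost all values of $u$. Put $f_j=d(u,y_j)$ and $h_n=\min_{j\le n}f_j$. Then $h_n$ decreases to $0$ a.e.\ and $g_{h_n}\le g_u$. By (P3), $(h_n-\varepsilon)_+\to0$ in $N^{1,p}(\Omega)$ for each $\varepsilon>0$. Since $Th_n=\min_{j\le n}Tf_j$, claim \eqref{star} shows that $\inf_jTf_j(z)=0$ for $\mH$-a.e.\ $z$.

At such a point choose $j_i$ with $Tf_{j_i}(z)\to0$. Because $d(y_j,y_l)\le Tf_j(z)+Tf_l(z)$, the points $y_{j_i}$ converge to some $y\in Y$. Then $(d(u,y))^*(z)\le Tf_{j_i}(z)+d(y_{j_i},y)\to0$, so $Tu(z)=y$.
\end{proof}

The following fact goes back to Mal\'y \cite{M}; see also \cite[Section 3]{GHWX}. We include a proof that does not require $\mH$ to be doubling.

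\begin{prop}\label{prop:codim}
Suppose that $\mu$ is doubling on $\Omega$, that $\Omega$ supports a $p$-Poincar\'e inequality, and that $\mH$ is a Borel measure satisfying \eqref{codim} with $\theta<p$. Then every $f\in N^{1,p}(\Omega)$ has a trace.
\end{prop}

\begin{proof}
Let $g\in L^p$ be an upper gradient of $f$, and let $r$ be small. For $x\in\Omega$ and $z\in B(x,r)\cap\bx$, doubling and \eqref{codim} give
\[
\mH(B(x,r)\cap\bx)\le\mH(B(z,2r)\cap\bx)\le Cr^{-\theta}\mu(B(z,r)\cap\Omega).
\]
By Fubini's theorem,
\[
\int_{\bx}\fint_{B(z,r)\cap\Omega}g^p\,d\mu\,d\mH(z)\le Cr^{-\theta}\int_\Omega g^p\,d\mu .
\]
Since $\theta<p$, the series $\sum_k2^{-k}\bigl(\fint_{B(z,2^{-k})\cap\Omega}g^p\,d\mu\bigr)^{1/p}$ converges for $\mH$-a.e.\ $z$. By doubling, the Poincar\'e inequality also holds for balls centered on $\bx$. So at such $z$ the mean oscillations of $f$ over $B(z,2^{-k})\cap\Omega$ are summable. Using doubling again, the means converge and their limit is the trace.
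\end{proof}

\begin{rem}\label{rem:global}\rm
Under these assumptions \eqref{global} holds automatically if $\mH\ne0$. Otherwise there would be $f_k\in\ker T$ with $\|f_k\|_{L^p}=1$ and $E^p(f_k)\to0$. By \eqref{pp}, a subsequence would converge in $N^{1,p}(\Omega)$ to a nonzero constant. This is impossible because $\ker T$ is closed.
\end{rem}

\section{Solution to the Dirichlet problem}\label{sec:exist}

\subsection{Examples of tame spaces}

\begin{prop}\label{prop:tame}
The space $\Omega$ is $p$-tame in each of the following cases.
\begin{enumerate}
\item[(a)] Up to a null set, $\Omega$ is a countable union of Borel sets $U$ with the following property. There are $q\in[1,p]$ and a measure $\nu$ on $U$, with the same null sets as $\mu|_U$, such that $L^p(U,\mu)\subset L^q_{\rm loc}(U,\nu)$, and such that near each point of $U$ the space $(U,d,\nu)$ is doubling and supports a $q$-Poincar\'e inequality for all small balls.
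\item[(b)] $\Omega=\prod_j[0,a_j]\subset\ell^1$, where $a_j>0$ and $\sum_ja_j<\infty$, with the product of the normalized Lebesgue measures.
\end{enumerate}
\end{prop}

\begin{proof}
Let $f\colon\Omega\to Q$ have measurable coordinates and an upper gradient $g\in L^p$. It suffices to find a closed separable set $S$ containing $f(x)$ for a.e.\ $x$. Indeed, for almost every $\gamma$ the path $f\circ\gamma$ is then continuous and lies in $S$ at almost all times, hence at all times.

(a) Work in a small ball of $U$. Let $H^q$ be a local maximal function of $g^q$ with respect to $\nu$. It is finite a.e.\ by the weak type estimate. The standard telescoping argument \cite[Theorem 3.2]{HK}, applied to each coordinate, gives
\[
\|f(x)-f(x')\|_\infty\le C\,d(x,x')\,(H(x)+H(x'))
\]
whenever $x,x'$ are Lebesgue points of all the coordinates. So $f$ is Lipschitz on each of countably many sets that cover almost all of $\Omega$.

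(b) Given $\varepsilon>0$, partition $\Omega$ into finitely many boxes $K=\prod_jI_j$ with $\sum_j|I_j|<\varepsilon$. Joining $x,x'\in K$ by changing one coordinate at a time, we get
\[
\|f(x)-f(x')\|_\infty\le\sum_j\int_{I_j}g(x_1',\dots,x_{j-1}',t,x_{j+1},\dots)\,dt .
\]
The mean of the right side over $K\times K$ is at most $\varepsilon\fint_Kg\,d\mu$. Hence some $x_K\in K$ satisfies $\int_K\|f-f(x_K)\|_\infty\,d\mu\le\varepsilon\int_Kg\,d\mu$. Thus $f$ is an $L^1$-limit of maps with finitely many values.
\end{proof}

For the Euclidean weights mentioned in the introduction, apply (a) with $q=1$ and Lebesgue measure, using H\"older's inequality.

\subsection{A compactness theorem}

The following result takes the place of the Rellich type theorems in \cite{GW,GHWX}.

\begin{thm}\label{thm:compact}
Let $\Omega$ be $p$-tame, $Y$ complete, and $\omega$ a non-principal ultrafilter. Let $\phi,u_k\in D^{1,p}(\Omega,Y)$ satisfy
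\[
\sup_kE^p(u_k)<\infty,\qquad\lim_{t\to\infty}\sup_k\mu(\{d(u_k,\phi)>t\})=0 .
\]
Then, after passing to a subsequence, there are an exceptional set $\Omega_0$ and a map $v\in D^{1,p}(\Omega,Y_\omega)$ such that $v=\phi$ on $\Omega_0$,
\[
d(u_k,\phi)\to d(v,\phi)\quad\text{a.e.\ on }\Omega\setminus\Omega_0,\qquad E^p(v)\le\liminf_kE^p(u_k).
\]
\end{thm}

\begin{proof}
Write $\hat d=\min\{1,d\}$ and $\delta_k(x,x')=\hat d(u_k(x),u_k(x'))$. Choose a countable set $Y_0\subset Y$ and a null set $N$ such that $\phi$ and all the $u_k$ map $\Omega\setminus N$ into $\overline{Y_0}$.

\emph{Step 1: common partitions.} Apply \eqref{mazur} to $g_k=g_{u_k}$. Let $f\colon\Omega\to Q$ have as its coordinates the countably many functions
\[
x\mapsto\sum_j\alpha_{nj}\,\hat d(u_j(x),y_j),\qquad n\in\N,\quad y_j\in Y_0 .
\]
Each sum is finite, and $G$ is a weak upper gradient of each coordinate, hence of $f$. Letting $y_j\to u_j(x')$, we find
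\begin{equation}\label{dom}
\sum_j\alpha_{nj}\,\delta_j(x,x')\le\|f(x)-f(x')\|_\infty,\qquad x,x'\notin N,\quad n\in\N .
\end{equation}
Let $S$ be given by Definition \ref{def:tame}; we may take it closed. Preimages of balls under $f$ are measurable. So $\Omega_1=f^{-1}(S)$ is measurable, and $\Omega_0=\Omega\setminus\Omega_1$ is exceptional. For each $m\ge1$ there is a countable partition $\mathcal P_m$ of almost all of $\Omega_1$ into sets $A$ of positive measure with $\diam f(A)\le4^{-m}$. Put
\[
\Theta(\delta)=\sum_{m\ge1}2^m\sum_{A\in\mathcal P_m}\frac1{\mu(A)}\int_A\int_A\delta\,d\mu\,d\mu .
\]
By \eqref{dom}, $\sum_j\alpha_{nj}\Theta(\delta_j)\le\mu(\Omega)$ for every $n$. Hence for every $n$ there is $j\ge n$ with $\Theta(\delta_j)\le\mu(\Omega)$. We pass to a subsequence for which this holds for all indices.

\emph{Step 2: approximation by step maps.} Fix $y_0\in Y$ and $A\in\mathcal P_m$. There is $t_A$ such that $\mu(\{d(u_k,y_0)>t_A\})\le\mu(A)/3$ for all $k$. By Chebyshev's inequality we can therefore choose a value $y_{A,k}$ of $u_k$ on $A$ with
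\[
d(y_{A,k},y_0)\le t_A,\qquad\int_A\hat d(u_k,y_{A,k})\,d\mu\le\frac3{\mu(A)}\int_A\int_A\delta_k\,d\mu\,d\mu .
\]
Let $s_{m,k}=y_{A,k}$ on $A\in\mathcal P_m$. By Step 1,
\begin{equation}\label{step}
\int_{\Omega_1}\hat d(u_k,s_{m,k})\,d\mu\le3\cdot2^{-m}\mu(\Omega)\qquad\text{for all }m,k .
\end{equation}

\emph{Step 3: the limit.} Let $\mathcal Z$ consist of the bounded sequences $(y_{A,k})_k$ and the constant sequences in $Y_0$. This family is countable. Pass to a subsequence, and relabel, so that $d(z_k,z_k')$ converges for all $z,z'\in\mathcal Z$. The limit is $d([z],[z'])$. We keep these points $[z]\in Y_\omega$ fixed when passing to further subsequences.

Let $s_m=[(y_{A,k})_k]$ on $A\in\mathcal P_m$. By \eqref{step} and dominated convergence,
\[
\int_{\Omega_1}\hat d(s_m,s_{m+1})\,d\mu\le6\cdot2^{-m}\mu(\Omega).
\]
So $s_m$ converges a.e.\ on $\Omega_1$ to a measurable map $v$, with values in the closure of $\{[z]:z\in\mathcal Z\}$. For $z\in\mathcal Z$,
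\[
|d(u_k,z_k)-d(v,[z])|\le d(u_k,s_{m,k})+|d(s_{m,k},z_k)-d(s_m,[z])|+d(s_m,v).
\]
The middle term tends to zero a.e.\ as $k\to\infty$. By \eqref{step}, the left side thus tends to zero in measure on $\Omega_1$. After passing to a subsequence and enlarging $N$,
\[
d(u_k(x),z_k)\to d(v(x),[z])\qquad\text{for all }x\in\Omega_1\setminus N,\ z\in\mathcal Z .
\]
Approximating $v(x')$ and $\phi(x)$ by points $[z]$, we conclude that
\[
d(u_k(x),u_k(x'))\to d(v(x),v(x')),\qquad d(u_k(x),\phi(x))\to d(v(x),\phi(x))
\]
for all $x,x'\in\Omega_1\setminus N$. Put $v=\phi$ on $\Omega_0\cup N$ and apply Lemma \ref{lem:lsc}.
\end{proof}

\subsection{Proofs of the existence statements}

\begin{proof}[Proof of Theorem \ref{thm:main}, {\rm(i)}$\Rightarrow${\rm(ii)}]
Let $(u_k)$ be a minimizing sequence in $\mA(\phi,\mI)$. The functions $h_k=d(u_k,\phi)$ have bounded energies, since $g_{h_k}\le g_{u_k}+g_\phi$.

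We first remove the part of the sequence that escapes to infinity. Apply Theorem \ref{thm:compact} with target $[0,1]$ to the maps $h_k/(1+h_k)$, with $0$ in place of $\phi$. Replace each $u_k$ by $\phi$ on the resulting exceptional set. Along a subsequence, $h_k$ then converges a.e.\ to some $h\colon\Omega\to[0,\infty]$.

For $t\ge1$, the functions $\min\{1,h_k/t\}$ lie in $\mI$ and have energy at most $Ct^{-p}$. Apply Lemma \ref{lem:ideal} as $k\to\infty$, and again as $t\to\infty$. This shows that $\chi_{\{h=\infty\}}$ has a representative $\chi\in\mI$ with zero energy. Thus almost every curve lies either in $W=\{\chi=1\}$ or in its complement.

Replace each $u_k$ on $W$ by a fixed point $y_0\in Y$. This does not increase the energy. The new map lies in $\mA(\phi,\mI)$, because its truncated distance to $\phi$ is at most $\chi+\min\{1,h_k\}$ a.e. For the new minimizing sequence, $d(u_k,\phi)$ converges a.e.\ to a finite limit. Hence the hypotheses of Theorem \ref{thm:compact} hold.

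Let $R\colon Y_\omega\to Y$ be a $1$-Lipschitz retraction. Let $v$ and $\Omega_0$ be given by Theorem \ref{thm:compact} for this $\omega$, and replace each $u_k$ by $\phi$ on $\Omega_0$. Then $d(u_k,\phi)\to d(v,\phi)$ a.e.\ in $\Omega$, so $\min\{1,d(v,\phi)\}\in\mI$ by Lemma \ref{lem:ideal}. The map $u=R\circ v$ satisfies $d(u,\phi)\le d(v,\phi)$ and $E^p(u)\le E^p(v)$. It therefore belongs to $\mA(\phi,\mI)$ and is a minimizer.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:trace}]
The last assertion is Proposition \ref{prop:codim}. By Lemma \ref{lem:trace}, $\phi$ has a trace and $\ker T$ is a boundary condition. In case (a), $\Omega$ is $p$-tame by Proposition \ref{prop:tame}. So it suffices to show that
\[
\mA(\phi,\ker T)=\{u\in N^{1,p}(\Omega,Y):Tu=T\phi\}.
\]
The inclusion $\supset$ follows from the triangle inequality.

Conversely, let $u\in\mA(\phi,\ker T)$ and $f=d(u,\phi)$. For $t\ge1$, the function $f_t=\min\{f,t\}\le t\min\{f,1\}$ lies in $\ker T$, and $g_{f_t}\le g_f$. In case (b), the norms $\|f_t\|_{L^p}$ are bounded by \eqref{global}. In case (a) they are bounded by \eqref{pp}, because the $f_t$ are uniformly bounded on a set of positive measure. Hence $f\in N^{1,p}(\Omega)$ and $f_t\to f$ in norm. It follows that $u\in N^{1,p}(\Omega,Y)$ and $Tf=0$, which gives $Tu=T\phi$.
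\end{proof}

\section{The necessity of tameness}\label{sec:nec}

The implication (ii)$\Rightarrow$(iii) in Theorem \ref{thm:main} is trivial. We now assume that $\Omega$ is not $p$-tame and show that (iii) fails. Let $f\colon\Omega\to Q$, with upper gradient $g\in L^p$, violate Definition \ref{def:tame}.

\subsection{A family of curves}

For each $l\in\N$ choose a countable set $C_l\subset Q$ that maximizes the measure of
\[
U_l=f^{-1}\Bigl(\bigcup_{z\in C_l}B(z,1/l)\Bigr).
\]
The maximum is attained, since one can take countable unions. Let $A_l\supset\Omega\setminus U_l$ be a Borel set of the same measure as $\Omega\setminus U_l$.

Suppose that almost every curve had zero length in every $A_l$. Then for almost every $\gamma$, the continuous path $f\circ\gamma$ would lie in the closure of $\bigcup_lC_l$, contrary to the choice of $f$. So for some $l$, the curves with positive length in $A:=A_l$ form a family of positive modulus. Put $r=1/l$. By maximality,
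\begin{equation}\label{null}
\mu\bigl(A\cap f^{-1}(B(z,r))\bigr)=0\qquad\text{for every }z\in Q .
\end{equation}

Almost every curve with positive length in $A$ has a subcurve $\gamma$ with positive length in $A$ and $\int_\gamma g<r/3$. Hence these subcurves also form a family of positive modulus. Let $(x_i)$ be dense in $\Omega$. On each curve, one of the functions $\min\{1,d(\cdot,x_i)\}$ is nonconstant. By countable subadditivity we obtain a $1$-Lipschitz function $\psi\colon\Omega\to[0,1]$, a number $c>0$ and a family $\Gamma$ with $\Mod_p\Gamma>0$, such that every $\gamma\in\Gamma$ satisfies
\begin{equation}\label{Gamma}
\gamma\text{ has positive length in }A,\qquad\diam f(\gamma)<r/3,\qquad\diam\psi(\gamma)>c .
\end{equation}
Put $E_0=2^p\int_\Omega(1+g)^p\,d\mu$. Choose $L>0$ and then $n\in\N$ with
\begin{equation}\label{choice}
E_0L^{-p}<\Mod_p\Gamma,\qquad cn-2>3L/r .
\end{equation}
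Let $F=\psi^{-1}(\frac1n\Z)$, a closed subset of $\Omega$.

\subsection{The target}

Let $M=[0,1]\times Q$ and $\overline\N=\N\cup\{\infty\}$. For $k\in\overline\N$ define
\[
D_k\bigl((s,z),(s',z')\bigr)=\max\Bigl\{|s-s'|,\ \sup_j\min\{|z_j-z_j'|,k/j\}\Bigr\}.
\]
These metrics increase to the supremum metric $D_\infty$. For finite $k$ they induce the compact product topology. We note that
\begin{equation}\label{same}
\text{a weak upper gradient in $L^p$ of a map into $(M,D_1)$ is also one for $D_\infty$.}
\end{equation}
To check this for the coordinate $z_j$, divide a curve into pieces over which the gradient has integral less than $1/j$.

Put $\beta(s,z)=\dist(s,\frac1n\Z)$ and $\lambda_k=1+1/k$, with $\lambda_\infty=1$. On $M\times\overline\N$ define
\[
\Delta\bigl((b,k),(b',k')\bigr)=
\begin{cases}
\lambda_k\min\{D_k(b,b'),\,\beta(b)+\beta(b')\},&k=k',\\
\lambda_k\beta(b)+\lambda_{k'}\beta(b'),&k\ne k'.
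\end{cases}
\]
Since $\beta$ is $1$-Lipschitz for each $D_k$, this is a pseudometric. It collapses $\{\beta=0\}$ to a point in each sheet $M\times\{k\}$ and joins the sheets at that point. Let $Y$ be the metric quotient of $M\times\overline\N$ under
\[
d_Y=\max\{D_1(b,b'),\Delta\}.
\]
Thus $Y$ is bounded, and its sheets are glued along $\{\beta=0\}$. The following properties are immediate from the definition.
\begin{enumerate}
\item[(Y1)] The projection $Y\to(M,D_1)$ is $1$-Lipschitz, and $d_Y\le\lambda_kD_k$ on sheet $k$.
\item[(Y2)] The set $O_k=\{(b,k):\beta(b)>0\}$ is open in $Y$, and $d_Y=\lambda_kD_k$ near each of its points.
\item[(Y3)] On $O^*=\{(b,\infty):\beta(b)>\frac1{4n}\}$ we have $d_Y\ge\min\{D_\infty,\frac1{2n}\}$.
\end{enumerate}

We claim that $Y$ is $1$-complemented. Give $M\times\overline\N$ its compact product topology. Then $\Delta$ is continuous at every pair of points except possibly those with $k=k'=\infty$. At those pairs it is lower semicontinuous, because
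\[
\Delta\ge\min\{D_l(b,b'),\beta(b)+\beta(b')\}\qquad\text{whenever }k,k'\ge l,
\]
and $D_l$ is continuous for finite $l$ and increases to $D_\infty$. So $d_Y$ is lower semicontinuous. For any $\omega$, taking $\omega$-limits in the compact space $M\times\overline\N$ therefore gives a well-defined $1$-Lipschitz retraction $Y_\omega\to Y$.

\subsection{Nonexistence of a minimizer}

Let $\phi=((\psi,f),1)$. By (Y1), $\phi\in D^{1,p}(\Omega,Y)$ and $E^p(\phi)\le E_0$. Suppose that $u$ minimizes $E^p$ on $\mA(\phi,\mI_F)$. Let $b=(s,z)\colon\Omega\to(M,D_1)$ be its projection, so that $g_b\le g_u$.

For finite $l$, the map $(b,l)$ has separable image. It equals $\phi$ quasieverywhere on $F$, since $\beta(\psi,f)=0$ on $F$. By (Y1) and \eqref{same}, it lies in $\mA(\phi,\mI_F)$ and has energy at most $\lambda_l^pE^p(b)$. Letting $l\to\infty$ gives $E^p(u)\le E^p(b)$, and so $g_u=g_b$ a.e.

On the other hand, (Y2) and (P2) give $g_b\le g_u/\lambda_k$ a.e.\ on $u^{-1}(O_k)$. Hence $g_u=0$ a.e.\ on $u^{-1}(O_k)$ for every finite $k$. For almost every $\gamma$, the continuous path $u\circ\gamma$ is therefore locally constant while it is in such an $O_k$. If it meets $O_k$ at all, it is constant. Consequently,
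\begin{equation}\label{avoid}
\text{for almost every $\gamma$ that meets $F$, the path $u\circ\gamma$ avoids $O_k$ for all finite $k$.}
\end{equation}

Let $N$ be a null set such that $u(\Omega\setminus N)$ is separable. By (Y3), there is a countable set $C\subset Q$ whose closure in the supremum metric contains $z(x)$ whenever $x\notin N$ and $u(x)\in O^*$.

The curves with $\int_\gamma g_u>L$ have modulus at most $E_0L^{-p}$. By \eqref{choice}, the family $\Gamma'=\{\gamma\in\Gamma:\int_\gamma g_u\le L\}$ has positive modulus. Discarding a family of modulus zero, we may assume that each $\gamma\in\Gamma'$ has the following properties:
\begin{itemize}
\item it satisfies \eqref{avoid} and has zero length in $N$;
\item $u=\phi$ at all its points in $F$;
\item $g_u$ is an upper gradient, along all its subcurves, of $u$ and of $b\colon\Omega\to(M,D_\infty)$.
\end{itemize}

Fix $\gamma\in\Gamma'$. By \eqref{Gamma}, it has at least $cn-2$ non-overlapping subcurves, each joining two consecutive levels $\psi=i/n$ and $\psi=(i+1)/n$. By \eqref{choice}, one of them, say $\sigma$, satisfies $\int_\sigma g_u<r/3$. At both ends of $\sigma$ we have $b=(\psi,f)$. Hence $\beta\circ b>\frac1{4n}$ for a nonempty open set of times along $\sigma$. By \eqref{avoid}, $\sigma$ thus contains a point $x\notin N$ with $u(x)\in O^*$. Then $z(x)\in\overline C$ and
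\[
\|z(x)-f(\sigma(0))\|_\infty\le\int_\sigma g_u<r/3 .
\]
Since $\diam f(\gamma)<r/3$, the whole curve $\gamma$ lies in $f^{-1}\bigl(\bigcup_{z'\in C}B(z',r)\bigr)$.

By \eqref{null}, this set meets $A$ in a null set, which does not depend on $\gamma$. Every curve of $\Gamma'$ has positive length in that null set. So $\Mod_p\Gamma'=0$, a contradiction. This completes the proof of Theorem \ref{thm:main}. \qed

\section{Two examples}\label{sec:ex}

\subsection{Proof of Theorem \ref{thm:examples}(a)}

The example is based on the familiar fact that an ergodic rotation may admit approximate measurable two-colorings but no exact one.

Let $\Z_3$ be the $3$-adic integers, with the $3$-adic metric and Haar probability measure $dc$. Let $\Lambda$ be the real line with two pendant unit edges attached at each integer. Give $\Lambda\times\Z_3$ the maximum metric, and let $X$ be its quotient by the isometry $(x,c)\mapsto(x+1,c-1)$. Thus $X$ is compact and locally isometric to the product. It has a node for each $c\in\Z_3$, two pendant edges at each node, and a unit edge from node $c$ to node $c+1$. Every curve runs along edges.

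Let $\Omega$ be $X$ without the free ends of the pendant edges. It is open, and it is connected because it contains a dense connected copy of $\Lambda$ without its free ends. Let $\mu$ be length times $dc$, multiplied on the pendant edges by a constant $\kappa$ chosen below. Let $\mH$ be $dc$ on each of the two copies of $\Z_3$ forming $\bx$. Then $\mu(B(x,r))\approx r^2$ and $\mH(B(z,r))\approx r$ for $r\le\diam X$. So $\mu$ is doubling and \eqref{codim} holds with $\theta=1$.

Let $u$ be a Sobolev map into $\R$ or the circle. For a.e.\ $c$, it is absolutely continuous on the pendant edges at $c$. On such an edge, at distance $t$ from the free end, it differs from its limit at that end by at most $t^{1-1/p}H(c)$, where $H\in L^p(\Z_3)$. By Lebesgue differentiation in $\Z_3$, the trace exists and equals this limit a.e. Integrating along edges from the free ends gives \eqref{global}.

Let $Y=\R/2\pi\Z$, and let $r_k(c)\in\{0,\dots,3^k-1\}$ be the residue of $c$ modulo $3^k$. Define a Lipschitz map $u_k$ as follows. It equals $\pi r_k(c)/3$ at node $c$, it equals $\pi r_1(c)/3\pm\pi/2$ at the two free ends attached to $c$, and it is a constant speed shortest path on each edge. Put $\phi=u_1$. All $u_k$ have trace $T\phi$. Their speed is $\pi/2$ on pendant edges. On the other edges it is $\pi/3$, except where $r_k(c)=3^k-1$. Hence
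\[
E^p(u_k)\to E_*:=(\pi/3)^p+2\kappa(\pi/2)^p .
\]

Now let $u$ be any map with $Tu=T\phi$, and let $\vartheta(c)$ be its value at node $c$. Write $\vartheta\equiv\pi r_1/3+\delta\pmod\pi$, with $\delta$ measurable and $|\delta|\le\pi/2$. Put $\delta'(c)=\delta(c+1)-\delta(c)$. The distances from $\vartheta(c)$ to the two boundary values are $\pi/2\pm\delta(c)$. Also $\vartheta(c+1)-\vartheta(c)\equiv\pi/3+\delta'(c)\pmod\pi$.

There are constants $a,b>0$, depending only on $p$, such that
\begin{align*}
(\pi/2-t)^p+(\pi/2+t)^p&\ge2(\pi/2)^p+at^2&&\text{for }|t|\le\pi/2,\\
\dist(\pi/3+t,\pi\Z)^p&\ge(\pi/3)^p+p(\pi/3)^{p-1}t-bt^2&&\text{for }t\in\R .
\end{align*}
We have $\int\delta'\,dc=0$ and $\int(\delta')^2\,dc\le4\int\delta^2\,dc$. Jensen's inequality on each edge now gives
\[
E^p(u)\ge E_*+(\kappa a-4b)\int\delta^2\,dc .
\]
Fix $\kappa>4b/a$. Then the infimum is $E_*$. A minimizer must satisfy $\delta=0$ and $d(\vartheta(c),\vartheta(c+1))=\pi/3$ a.e., and therefore $\vartheta(c+1)=\vartheta(c)+\pi/3$ a.e. It follows that
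\[
e^{3i\vartheta(c+3^k)}=-e^{3i\vartheta(c)}\qquad\text{for all $k$ and a.e.\ }c .
\]
Since $3^k\to0$ in $\Z_3$, this contradicts the continuity of translations in $L^1(\Z_3)$. \qed

\subsection{Proof of Theorem \ref{thm:examples}(b)}

We prove minimality by slicing along lines, in the spirit of Coron and Gulliver \cite{CG}.

\emph{The space.} Let $P=[-1,1]^2$ with the $\ell^1$ metric, and put $m(x,y)=\max\{|x|,|y|\}$. For $a=2^{-k}$, $k\ge1$, let
\[
V_a=\{(x,y):a\le x\le2a,\ x\le y\le1\}.
\]
The images of these polygons under the eight symmetries of the square tile $P$ up to a null set. Attach to $P$ a separate copy of each $V_a$, glued along its two sides $\{x=a\}$ and $\{y=x\}$. Do the same for the symmetric images. We call the copies \emph{fins} and the glued sides \emph{seams}.

Let $X$ be the resulting compact length space. The projection $\Pi\colon X\to P$ is $1$-Lipschitz, is two-to-one a.e., and is isometric on $P$ and on each fin. Let $\Omega=\Pi^{-1}((-1,1)^2)$, and let $\mH$ be length measure on $\bx$.

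\emph{The map and the measure.} Define a map $u=(u^1,u^2)$ and functions $g,\tau$ by
\[
\begin{array}{llll}
u=(x/y,\ 2-x/y),&g=1/y,&\tau=y&\text{on }\{0\le x\le y,\ y>0\}\subset P,\\[2pt]
u=(a/\eta,\ 2-a/\eta),&g=a/\eta^2,&\tau=x&\text{on the fin }V_a,
\end{array}
\]
where $\eta=y-x+a$. Extend $u$ equivariantly, and $g,\tau$ invariantly, under the symmetries of the square, and put $u(0)=0$. The two formulas for $u$ agree on the seams, and $u$ is locally Lipschitz on $X\setminus\{0\}$. On $P$ and on each fin let
\[
d\mu=(\tau/g)^{p-1}\,dx\,dy .
\]
On $V_a$ we have $y/2\le\eta\le y$. So the density of $\mu$ is comparable to $m^{2p-2}$ on all pieces.

At almost every point, the pointwise Lipschitz constant of $u$ is
\[
\max\{\|\partial_xu\|_\infty,\|\partial_yu\|_\infty\}=g .
\]
The function $1/(m\circ\Pi)$ lies in $L^p(\mu)$ and has infinite integral over every curve through $0$. Hence almost every curve avoids $0$, and $g$ is a weak upper gradient of $u$. Since $g\le2/(m\circ\Pi)$, we have $u\in N^{1,p}(\Omega,(\R^2,\|\cdot\|_\infty))$. We take $\phi=u$.

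\emph{Admissibility.} For $z\in X$ and $r\le\diam X$ we have
\[
\mu(B(z,r))\approx r^2\bigl(m(\Pi z)+r\bigr)^{2p-2}.
\]
The upper bound follows by projecting. If $B(z,r/2)$ meets $P$, the lower bound follows from the same estimate in $P$. Otherwise this ball lies in one fin, of width $a\ge r/2$, and occupies an area comparable to $r^2$ in it. So $\mu$ is doubling, and \eqref{codim} holds with $\theta=1$.

Fix $q>1$. The open square with the weight $m^{2p-2}$ supports a $q$-Poincar\'e inequality. Indeed, nonnegative powers of $|x|$ are $q$-admissible weights on $\R^2$ \cite[Chapter 15]{HKM}, and uniform domains inherit the Poincar\'e inequality \cite{BS}.

Let $B$ be a ball of $\Omega$ of radius $r$, and let $h$ be an upper gradient of $f$. If $B$ misses $P$, it is a convex subset of one fin, on which the density is comparable to a constant. The Euclidean Poincar\'e inequality then applies.

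Suppose that $B$ meets $P$. A point $z=(x,y)$ of $B$ in the fin $V_a$ is at distance $\min\{x-a,y-x\}$ from $P$. This distance is less than $2r$ and at most $a$. Join $z$ to a seam by a horizontal or vertical segment of this length, and return to $\Pi z$ along the same segment in $P$. This path stays in $5B$, and the density is comparable to a constant along it. Apply the upper gradient inequality and Fubini's theorem, and sum over the fins. For every constant $c$ we obtain
\[
\int_B|f-c|\,d\mu\le C\int_{5B\cap P}|f-c|\,d\mu+Cr\int_{5B}h\,d\mu .
\]
The $q$-Poincar\'e inequality on the square now gives the one on $\Omega$. Remark \ref{rem:global} supplies \eqref{global} for every exponent greater than $1$. So $\Omega$ is $(q,1)$-admissible.

\emph{Minimality.} For a.e.\ $t\in(-1,1)$, let $\gamma_t$ be the lift of the vertical segment $\{t\}\times(-1,1)$ that runs in $P$ where $|y|\le|t|$ and in fins where $|y|>|t|$. Let $\gamma_t'$ be the analogous lift of the horizontal segment at height $t$. Up to a null set, these paths cover $\Omega$ exactly once, and $\tau=|t|$ along them. Therefore
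\begin{equation}\label{slice}
\int_\Omega h\,g^{p-1}\,d\mu=\int_{-1}^1|t|^{p-1}\Bigl(\int_{\gamma_t}h+\int_{\gamma_t'}h\Bigr)\,dt
\end{equation}
for every Borel $h\ge0$. By the formulas for $u$, the coordinate $u^2$ increases along $\gamma_t$ at speed exactly $g$. The same holds for $u^1$ along $\gamma_t'$.

Let $v$ be a Sobolev map with $Tv=Tu$. By \eqref{slice} and (P1), for a.e.\ $t$ the map $v$ is absolutely continuous along $\gamma_t$ and $\gamma_t'$, with speed at most $g_v$. Near almost every boundary point, $\Omega$ is a Euclidean half-disc on which $\mu$ is comparable to Lebesgue measure. So for a.e.\ $t$, the limits of $v$ at the ends of these paths equal its trace, and thus equal the values of $u$. Hence $\int_{\gamma_t}g_v\ge\int_{\gamma_t}g$, and likewise for $\gamma_t'$. By \eqref{slice} and H\"older's inequality,
\[
\int_\Omega g^p\,d\mu\le\int_\Omega g_v\,g^{p-1}\,d\mu\le E^p(v)^{1/p}\Bigl(\int_\Omega g^p\,d\mu\Bigr)^{1-1/p}.
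\]
Thus $u$ is a minimizer, and every minimizer $v$ satisfies $g_v=g$ a.e.

For such $v$ and a.e.\ $t$, the coordinate $v^2$ has speed at most $g$ along $\gamma_t$ and has the same end values as $u^2$. So $v^2=u^2$ on $\gamma_t$. In particular,
\[
v^2(x,y)=y/|x|\qquad\text{for a.e.\ }(x,y)\in P\text{ with }|y|<|x| .
\]
No representative of $v$ is continuous at the interior point $0$. \qed

\end{document}
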